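# The full multi-component Ginzburg–Landau functional from BCS theory: self-generated magnetic fields and the sharp error term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive Ginzburg–Landau (GL) theory from the BCS functional when the magnetic field is minimized over together with the state. The pairing ground state may have any finite degeneracy, the interaction need not be radial, and the magnetic flux may be nonzero. The limit is a vector-valued GL functional with a Maxwell term, an orbital Zeeman term and Landau's diamagnetic term. If $h$ is the ratio of the microscopic to the macroscopic length, the relative error is $O(h^2)$, and this order is attained. For a prescribed field we also locate the critical temperature up to $O(h^4)$.

## 1. Introduction

### 1.1 Previous results and what is new

At temperature $T=T_c(1-Dh^2)$, the GL energy appears at order $h^4$ in the BCS free energy per unit volume. Let $n$ be the degeneracy of the pairing ground state. The best results known to me are the following.

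- Frank, Hainzl, Seiringer and Solovej [1] treat $n=1$ and prescribed periodic fields with zero flux. Their relative error is $O(h^{1/5})$ in dimension $d=3$, and $O(h^{1/3})$ up to a logarithm for $d\le2$. The shift of the critical temperature is computed in [2].
- Frank and Lemm [3] treat arbitrary $n$ with relative error $O(h^2)$, but only without fields and for translation-invariant states. Their GL functional is a polynomial on $\mathbb C^n$.
- Deuchert, Hainzl and Maier [5, 6], building on [4], allow prescribed fields with nonzero flux, for $n=1$, $d=3$ and bounded radial interactions. Their relative error is $O(h^{1/6})$, and they locate the critical temperature up to $O(h^{2+1/6})$.
- Frank, Hainzl and Ou Yang [7] treat critical points instead of minimizers, for $n=1$ and without fields.

In none of these works is the vector potential a variable, as it is in the theory of Ginzburg and Landau. A self-generated field appears in [9], for a strong-coupling lattice model and outside the GL regime.

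This paper makes three advances.

1. It derives the GL functional with a **self-generated magnetic field**. To my knowledge this is new even for $n=1$.
2. It allows **arbitrary degeneracy in the presence of fields**, with nonzero flux and the singular interactions of [3].
3. It proves the **sharp relative error $O(h^2)$**, for prescribed as well as self-generated fields.

### 1.2 The BCS functional

Let $d\in\{1,2,3\}$, $\mu\in\mathbb R$ and $K_T(t)=t/\tanh(t/2T)$. On $L^2(\mathbb R^d,dr)$ put $p=-i\nabla_r$ and $k=p^2-\mu$. We write $K,K',K'',\partial_TK$ for $K_T(t)$ and its derivatives at $t=k$, $T=T_c$.

**Assumption 1.** $V$ is real and even. It is the sum of a function in $L^{p_V}(\mathbb R^d)$, a bounded function vanishing at infinity, and a multiple of $\delta(|r|-r_0)$, $r_0>0$. Here $p_V=1$ if $d=1$, $1<p_V<\infty$ if $d=2$, and $p_V=3/2$ if $d=3$.

**Assumption 2.** There is $T_c>0$ such that $\mathsf K:=K+V\ge0$ on $L^2(\mathbb R^d)$, and the space $\mathcal N$ of even functions in $\ker\mathsf K$ is nonzero.

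Let $n=\dim\mathcal N<\infty$, and let $P$ be the orthogonal projection onto $\mathcal N$.

Assumption 2 includes nonnegativity on odd functions, whereas the papers above define $T_c$ on even functions only. This extra condition is not needed for translation-invariant states [3]. It is already used in [1, §1.4], where $\mathsf K\ge0$ is applied to odd functions; see [8] for a discussion. The shell potentials of [3, Theorem 4.1(i)] satisfy Assumption 2 with $n=2l+1$ for any even $l$.

We regard a magnetic field as the matrix $B=dA$, $B_{jl}=\partial_jA_l-\partial_lA_j$, with $|B|^2=\sum_{j<l}B_{jl}^2$. Fix a lattice $\mathbb L$ and a constant antisymmetric matrix $\mathbf B_0$ with $v\cdot\mathbf B_0v'\in2\pi\mathbb Z$ for $v,v'\in\mathbb L$. Put $\mathbf A_0(x)=-\frac12\mathbf B_0x$. The external fields are real and satisfy
$$\mathbf A^{\rm ex}-\mathbf A_0\in H^2_{\rm per},\qquad \mathbf W\in H^1_{\rm per}\cap L^\infty .$$
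This includes the fields of [6], though not all those of [1]. In microscopic units,
$$A^{\rm ex}(x)=h\mathbf A^{\rm ex}(hx),\qquad W(x)=h^2\mathbf W(hx),\qquad T=T_c(1-Dh^2).$$

All norms and scalar products of periodic objects are normalized by the volume of a cell. We write $\operatorname{av}$ for the mean over a cell and $\operatorname{tr}$ for the trace per unit volume.

Let $A-A^{\rm ex}$ be real, $h^{-1}\mathbb L$-periodic and locally $H^1$. Put $\pi=-i\nabla+A$ and $\mathfrak h=\pi^2+W-\mu$. A *state* is an operator
$$\Gamma=\begin{pmatrix}\gamma&\alpha\\ \bar\alpha&1-\bar\gamma\end{pmatrix},\qquad 0\le\Gamma\le1,\qquad \operatorname{tr}(1+\pi^2)\gamma<\infty,$$
that commutes with $t_v\oplus\bar t_v$ for $v\in h^{-1}\mathbb L$, where $(t_vf)(x)=e^{ih^2\mathbf A_0(v)\cdot x}f(x+v)$. With $S(\Gamma)=-\operatorname{tr}\Gamma\ln\Gamma$, the free energy is
$$\mathcal F(\Gamma,A)=\operatorname{tr}\mathfrak h\gamma-TS(\Gamma)+\operatorname{av}_y\!\int V(x-y)|\alpha(x,y)|^2dx+\kappa\|B-B^{\rm ex}\|_2^2 .$$
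The value $\kappa=\infty$ means that $A=A^{\rm ex}$ is prescribed and the last term is absent.

The free energy of the normal state, without the field term, is
$$F_{\rm n}(A)=\operatorname{tr}f_T(\mathfrak h),\qquad f_T(t)=-T\ln(1+e^{-t/T}).$$
We write $F_{\rm n}(0)$ for the same expression with vector potential $0$.

### 1.3 The GL functional

An order parameter is a map $\psi\in H^1_{\rm loc}(\mathbb R^d;\mathcal N)$ with $\psi(X)=e^{2i\mathbf A_0(v)\cdot X}\psi(X+v)$ for $v\in\mathbb L$. We write it as $\psi(X,r)$ and put $\hat\psi(X,p)=\int e^{-ip\cdot r}\psi(X,r)\,dr$. For $\mathbf A\in\mathbf A^{\rm ex}+H^1_{\rm per}$ let $\Pi=-i\nabla_X+2\mathbf A$. Define
$$m=\frac{k}{2T_c^2\sinh(k/T_c)},\qquad \chi_{\rm L}=\frac1{24T_c}\int\frac{1}{\cosh^2(k/2T_c)}\frac{dp}{(2\pi)^d},$$
$$\mathcal L=P\Big[\tfrac14K'\Pi^2+m\,(p\cdot\Pi)^2+\tfrac12K'\sum_{j<l}\mathbf B_{jl}(r_jp_l-r_lp_j)+K'\mathbf W-DT_c\,\partial_TK\Big]P .$$
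Thus $\mathcal L$ is an $n\times n$ system in $X$. Its third term is an orbital Zeeman term, which vanishes if $n=1$. Put
$$\mathcal E_0(\psi,\mathbf A)=\langle\psi,\mathcal L\psi\rangle+\operatorname{av}_X\!\int\frac{K^2K'}{k}\,|\hat\psi(X,p)|^4\frac{dp}{(2\pi)^d},$$
$$\mathcal E(\psi,\mathbf A)=\mathcal E_0(\psi,\mathbf A)+\chi_{\rm L}\|\mathbf B\|_2^2+\kappa\|\mathbf B-\mathbf B^{\rm ex}\|_2^2,\qquad E^{\rm GL}=\inf\mathcal E .$$
For $\kappa=\infty$ we again fix $\mathbf A=\mathbf A^{\rm ex}$. Up to normalization, $\mathcal E_0$ is the functional of [1] when $n=1$, and that of [3] for constant $\psi$ without fields.

### 1.4 Results

Write $X=(x+y)/2$ and $r=x-y$. For a continuous vector potential $A_1$, let $\Phi(x,X)$ be its integral along the segment from $X$ to $x$. Define the isometry
$$(J\Psi)(x,y)=e^{-i\Theta}\,\Psi(X,r),\qquad \Theta=\Phi(x,X)+\Phi(y,X).$$

**Theorem 1.** *There is $\kappa_0$, depending only on $d,\mu,V$, with the following property. For every $M>0$ there are $C,h_0>0$ such that the following holds for $0<h\le h_0$, $|D|\le M$ and $\kappa\in[\kappa_0,\infty]$.*

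*(a) We have*
$$\Big|\inf_{\Gamma,A}\mathcal F(\Gamma,A)-F_{\rm n}(0)-h^4E^{\rm GL}\Big|\le Ch^6 .$$

*(b) Suppose $\mathcal F(\Gamma,A)\le F_{\rm n}(0)+h^4(E^{\rm GL}+\varepsilon)$ with $0\le\varepsilon\le M$. Then, after a gauge transformation, there is $(\psi,\mathbf A_1)$ with $\mathcal E(\psi,\mathbf A_1)\le E^{\rm GL}+\varepsilon+Ch^2$ such that $\Psi(X)=h\psi(hX)$ and $A_1(x)=h\mathbf A_1(hx)$ satisfy*
$$\|\alpha-J\Psi\|_{H^1}+\|A-A_1\|_{H^1}\le Ch^2(\varepsilon+h^2)^{1/2}.$$

Here $\|\alpha\|_{H^1}^2=\|\alpha\|_2^2+\|\pi_x\alpha\|_2^2+\|\pi_y\alpha\|_2^2$. The constants $C,h_0$ may depend on the lattice and the external fields, but not on $\kappa$. The condition $\kappa\ge\kappa_0$ corresponds to a small fine-structure constant, independent of $h$. We make no claim for small $\kappa$.

For $\kappa=\infty$, let $D_c$ be the unique $D$ for which $\inf\operatorname{spec}\mathcal L=0$.

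**Theorem 2.** *Let $\kappa=\infty$, $|D|\le M$ and $h\le h_0$. Then*
$$\inf_\Gamma\mathcal F-F_{\rm n}(A^{\rm ex})=h^4\inf_\psi\mathcal E_0(\psi,\mathbf A^{\rm ex})+O(h^6).$$
*If $D\ge D_c+Ch^2$, the left side is negative. If $D\le D_c-Ch^2$, the normal state is the unique minimizer.*

So, within the window $|D|\le M$, the transition occurs at $T=T_c(1-D_ch^2)+O(h^4)$. Section 7.3 shows that the exponent $6$ in Theorem 1(a) cannot be improved.

### 1.5 Method

From [1] we take the comparison with Gibbs states, the relative entropy inequality, and the use of operator monotonicity. Magnetic phase factors of the type used in $J$, combined with Matsubara expansions, go back to Gor'kov and are used rigorously in [4–6].

There are two main new ingredients. The first is an a priori bound valid for every $B\in L^2$ (Sections 3 and 4). The second is the choice of $\Psi$ as a resolvent regularization of $J^*\alpha$ (Section 7). With this choice a cross term, which would otherwise be an error, becomes a large positive multiple of $\|\Pi^2\Psi\|^2$. It absorbs the remainders of the expansion.

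## 2. Preliminaries

Constants $C_0,c_0$ depend only on $d,\mu,V$. Constants $C,c$ may also depend on the lattice, the external fields and $M$. We take $h$ so small that $\|W\|_\infty\le1$ and $T_c/2\le T\le2T_c$. An unlabelled norm is an $L^2$ norm. On the cell of $h^{-1}\mathbb L$, Sobolev's inequality gives
$$\|f\|_4\le Ch^{-3/4}\|f\|_{H^1}.\tag{2.1}$$

For operators, $\|\cdot\|_q$ is the Schatten norm defined by $\operatorname{tr}$. Hölder's inequality and interpolation hold by Bloch–Floquet decomposition, as in [1, §3].

A *pair kernel* is a kernel with the same covariance as $\alpha$, not necessarily symmetric. Subscripts $x,y$ indicate the variable on which an operator acts. Thus $\mathfrak h_y$ is right multiplication by $\bar{\mathfrak h}$. We put $K_x=K_T(\mathfrak h_x)$ and $K_y=K_T(\mathfrak h_y)$.

By Assumption 1, the form of $|V|$ is compact on $H^1(\mathbb R^d)$. By the diamagnetic inequality, it is infinitesimally bounded with respect to $\pi^2$, uniformly in $A$. Since $K_T(t)\ge\max(2T,t)$, compactness also gives a real radial $\beta\in C_c^\infty$ such that, for all $A$ and $y$,
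$$K_T(\mathfrak h)+V(\cdot-y)\ge c_0(1+\pi^2)-C_0\,\beta(\cdot-y)^2.\tag{2.2}$$

Let $P_0$ project onto all of $\ker\mathsf K$. It has finite rank, $\mathsf K\ge c_0(1-P_0)$, and $P_0=P$ on even functions.

The function $K_{T_c}(t)-t=2t/(e^{t/T_c}-1)$ is meromorphic, has no real poles, and decays as $\operatorname{Re}t\to\infty$. Hence $e^{-iz\cdot r}\mathsf Ke^{iz\cdot r}$ extends to an analytic family of forms on $H^1$ for small $z\in\mathbb C^d$. The Combes–Thomas argument [10, §XIII.11] gives $e^{c_0\langle r\rangle}\varphi\in H^1$ for every $\varphi\in\ker\mathsf K$. In particular, $K\varphi=-V\varphi$ is a finite measure. So $K\hat\varphi$ is bounded and the coefficients of $\mathcal E$ are finite. The quartic term is at least $c_0\|\psi\|_4^4$, because $K'/k>0$.

### Regular splittings

A *regular splitting* is a decomposition $A=A_1+a$, $A_1=A^{\rm ex}+A_1'$, in which $A_1'\in H^2_{\rm per}$ is divergence free with mean $O(h)$, $a\in H^1_{\rm per}$, and
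$$\|\nabla A_1'\|+\nu\le Ch^2,\qquad \nu^2:=\|a\|_{H^1}^2+\|\nabla^2A_1'\|^2 .$$
With $B_1=dA_1$, this and (2.1) give
$$\|B_1\|\le Ch^2,\qquad\|\nabla B_1\|\le\nu+Ch^3,\qquad\|a\|_4+\|B_1\|_4\le Ch^{5/4}.\tag{2.3}$$

Given such a splitting, $J$ is defined with $A_1$, and in microscopic variables $\Pi=-i\nabla_X+2A_1$. Let $\mathcal L_h$ and $\mathcal E_h$ be $\mathcal L$ and $\mathcal E_0$ with $(\mathbf A,\mathbf W,D)$ replaced by $(A_1,W,h^2D)$. Under the scaling in Theorem 1(b), $\mathcal E_h(\Psi)=h^4\mathcal E_0(\psi,\mathbf A_1)$. Put $\|\Psi\|_{H^1}^2=\|\Psi\|^2+\|\Pi\Psi\|^2$ and
$$R(\Psi)=\|\Pi^2\Psi\|+h^2\|\Psi\|,\qquad R_0(\Psi)=h\|\Pi\Psi\|_4+h^2\|\Psi\|_\infty .$$

**Lemma 3.** *(a) For a regular splitting, $\Psi\in H^2$ and $\delta>0$,*
$$\|\Pi_j\Pi_l\Psi\|+R_0\le CR,\qquad R_0\le\delta R+C_\delta h^2\|\Psi\|,$$
$$\operatorname{Re}\langle\Pi^2\Psi,\mathcal L_h\Psi\rangle\ge c_1R^2-Ch^4\|\Psi\|^2,\qquad c_1>0 .$$

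*(b) For $\kappa\ge\kappa_0$, $\mathcal E$ has a minimizer with $\operatorname{div}(\mathbf A-\mathbf A^{\rm ex})=0$ and $\|\psi\|_{H^2}+\|\mathbf A-\mathbf A^{\rm ex}\|_{H^2}\le C$.*

*Proof.* The principal part of $\mathcal L$ is $\sum\Lambda_{jl}\Pi_j\Pi_l$, with $\Lambda_{jl}=P(\frac14K'\delta_{jl}+mp_jp_l)P$. For $\varphi,\varphi'\in\mathcal N$, expand
$$\langle e^{iq\cdot r}\varphi,\mathsf Ke^{iq\cdot r}\varphi'\rangle=\langle(e^{iq\cdot r}-1)\varphi,\mathsf K(e^{iq\cdot r}-1)\varphi'\rangle$$
to second order in $q$. This gives $\Lambda_{jl}=\frac12(\tilde\Lambda_{jl}+\tilde\Lambda_{lj})$, where
$$\tilde\Lambda_{jl}=P\big[\tfrac14r_j\mathsf Kr_l+p_j(m-\tfrac12K'')p_l\big]P,\qquad m-\tfrac12K''=\frac{1-(k/T_c)/\sinh(k/T_c)}{2T_c\sinh^2(k/2T_c)}>0 .$$
Hence $\sum q_jq_l\Lambda_{jl}\ge c_0|q|^2$, so $\mathcal L$ is strongly elliptic. The block matrix $(\tilde\Lambda_{jl})$ is nonnegative and $[\Pi_j,\Pi_l]=-2i\mathbf B_{jl}$. Therefore
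$$\langle\psi,\mathcal L\psi\rangle\ge-C_0\|\mathbf B\|\,\|\psi\|_4^2-C\|\psi\|^2.\tag{2.4}$$

(a) Pass to macroscopic variables, in which $\mathbf A_1-\mathbf A_0$ is bounded in $H^1_{\rm per}$. Let $\Pi^0=-i\nabla+2\mathbf A_0$. The operators $\Pi_j\Pi_l-\Pi^0_j\Pi^0_l$ and $\mathcal L-\sum\Lambda_{jl}\Pi_j^0\Pi_l^0$ are uniformly bounded from $W^{1,4}\subset L^\infty$ to $L^2$. The embedding $H^2\subset W^{1,4}$ is compact. The claims follow from the elliptic estimate and Gårding's inequality for the fixed smooth connection $\Pi^0$.

The same argument shows that $\mathcal L$ plus any Hermitian potential in $L^2$ is self-adjoint on $H^2$, with a uniform elliptic estimate. It also gives $\langle\psi,\mathcal L\psi\rangle\ge c\|\psi\|_{H^1}^2-C\|\psi\|^2$.

(b) We have $E^{\rm GL}\le\chi_{\rm L}\|\mathbf B^{\rm ex}\|^2$. If $\kappa_0$ is large, (2.4) bounds $\|\mathbf B\|$ and $\|\psi\|_4$ along a minimizing sequence, uniformly in $\kappa$. A gauge transformation makes $\mathbf A'=\mathbf A-\mathbf A^{\rm ex}$ divergence free with bounded mean. Then $\mathbf A'$, and hence $\psi$, is bounded in $H^1$. Gårding's inequality and the compactness of $H^1\subset L^4$ give weak lower semicontinuity, so a minimizer exists.

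The equation for $\psi$ has the form $(\mathcal L+\mathcal V)\psi=0$, with $\mathcal V$ Hermitian and $|\mathcal V|\le C|\psi|^2\in L^2$. So $\|\psi\|_{H^2}\le C$. For $\kappa<\infty$, the equation for $\mathbf A$ gives
$$(\kappa+\chi_{\rm L})|\nabla^2\mathbf A'|\le C\big(|\nabla\mathbf B^{\rm ex}|+|\psi||\Pi\psi|\big),$$
and the right side is bounded in $L^2$. ∎

## 3. One-body estimates for rough fields

### 3.1 A local gauge and a Taylor expansion

Let $w(x)=\langle x\rangle^{-8}$ and $\|A\|_*=\|\langle x\rangle^{-6}A\|_{L^4(\mathbb R^d)}$. Choose a radial $\varrho_0\in C_c^\infty$ with integral $1$. By Newton's theorem, $-\nabla^2\mathsf N=\delta_0-\varrho_0$ has a compactly supported solution, and $\nabla\mathsf N\in L^{4/3}$. For an antisymmetric matrix field $B$, put
$$\mathcal A[B]_j(x)=-\sum_l\int_0^1s\,(\varrho_0*B_{jl})(sx)\,x_l\,ds+\sum_l(\partial_l\mathsf N*B_{jl})(x).$$
If $B=dA$, the two terms are $\varrho_0*A$ and $A-\varrho_0*A$, up to gradients. So $\mathcal A[B]$ is gauge equivalent to $A$.

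The first term is bounded by $C_0\langle x\rangle^5\|B\|_{L^2(w\,dx)}$, and Young's inequality applies to the second. Thus
$$\|\mathcal A[B(\cdot+y)]\|_*\le C_0\,b(y),\qquad b:=(w*|B|^2)^{1/2}.\tag{3.1}$$
For periodic $B$ we have $\|b\|\le C_0\|B\|$ and $\|b\|_\infty\le Ch^{-3/2}\|B\|$.

Fix a real even $\chi\in C_c^\infty$ with $\int\chi^2=1$. Put $\mathfrak e(A)=\operatorname{Tr}\chi f_T(\mathfrak h)\chi$ and $\epsilon=\|W\|_\infty+|T-T_c|$. The next lemma needs no periodicity. We write $H^{\pm1}_A$ for the magnetic Sobolev space and its dual.

**Lemma 4.** *Let $\|A\|_*\le1$.*

*(a) For some fixed $N_0$,*
$$\|(K_T(\mathfrak h)-K)f\|_{H_A^{-1}}\le C_0(\|A\|_*+\epsilon)\|\langle x\rangle^{N_0}f\|_{H^1}.$$

*(b) There is a quadratic form $\mathfrak Q$, bounded for $\|\cdot\|_*$ and independent of $W,T$, such that*
$$|\mathfrak e(A)-\mathfrak e(0)-\mathfrak Q(A)|\le C_0(\|A\|_*+\epsilon)\|A\|_*^2 .$$

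*Proof.* Let $\mathcal H^{\pm1}_N=\langle x\rangle^{-N}H^{\pm1}$. We have $\|Au\|\le\|A\|_*\|\langle x\rangle^6u\|_4$. By the Sobolev and diamagnetic inequalities and duality, the weighted spaces built on $H^{\pm1}$ and on $H_A^{\pm1}$ embed into each other with a loss of six powers of $\langle x\rangle$.

The resolvent $(\mathfrak h-z)^{-1}:H_A^{-1}\to H_A^1$ has norm at most $C_0\langle z\rangle/|\operatorname{Im}z|$. Commute weights $\vartheta$ through it inductively, using $[\mathfrak h,\vartheta]=-i(\pi\cdot\nabla\vartheta+\nabla\vartheta\cdot\pi)$. For $N\ge0$ this gives
$$\|(\mathfrak h-z)^{-1}\|_{\mathcal H^{-1}_{N+12}\to\mathcal H^1_N}\le C_N\big(\langle z\rangle/|\operatorname{Im}z|\big)^{N+7}.$$
The operators $p\cdot A+A\cdot p$, $A^2$ and $W$ map $\mathcal H^1_{N+12}$ to $\mathcal H_N^{-1}$, with norms $O(\|A\|_*)$, $O(\|A\|_*^2)$ and $O(\|W\|_\infty)$.

Insert the finite resolvent expansion into the Helffer–Sjöstrand formula. For every Schwartz function $F$, we obtain a Taylor expansion of $F(\mathfrak h)$ in $(A,W)$ to any finite order. It holds in the norm of maps $\mathcal H^{-1}_{N'}\to\mathcal H^1_N$, where $N$ is arbitrary and $N'$ depends on $N$ and on the order.

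On $[-|\mu|-1,\infty)$, the function $K_T(t)-t$ agrees with a Schwartz function that depends smoothly on $T$. This gives (a).

On the same half-line, $f_T=-F_T^3$ with $F_T$ of the same kind. The embedding $\mathcal H^1_{N+2}\to\mathcal H_N^{-1}$ is Hilbert–Schmidt for $d\le3$, because $\langle x\rangle^{-1}\langle p\rangle^{-1}$ lies in the fourth Schatten class. Two such embeddings occur between the three factors of $\chi F_T(\mathfrak h)^3\chi$. So the expansion of this operator holds in trace norm.

Expand to second order in $A$ at fixed $W,T$. The linear term vanishes, since complex conjugation gives $\mathfrak e(-A)=\mathfrak e(A)$. Replacing $(W,T)$ by $(0,T_c)$ in the quadratic term costs $C_0\epsilon\|A\|_*^2$. ∎

### 3.2 Consequences

**Lemma 5.** *For all $A$ and $y$, we have $K_T(\mathfrak h)+V(\cdot-y)\ge-C_0(b(y)+\epsilon)$.*

*Proof.* By (2.2) we may assume that $b(y)+\epsilon$ is small. Translate $y$ to $0$ and use the gauge (3.1). We claim that
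$$K_T(\mathfrak h)+V+P_0\ge c_0(1+\pi^2)\tag{3.2}$$
when $\|A\|_*+\epsilon$ is small.

Otherwise there are $(A_i,W_i,T_i)\to(0,0,T_c)$ and $f_i$ with $\|f_i\|_{H^1_{A_i}}=1$ and
$$\limsup\,\langle f_i,(K_i+V+P_0)f_i\rangle\le0,\qquad K_i=K_{T_i}(\mathfrak h_i).$$
A subsequence converges weakly in $L^2$, and strongly in $L^2_{\rm loc}$, to some $f\in H^1$. Moreover $|f_i|\rightharpoonup|f|$ in $H^1$. So the terms with $V$ and $P_0$ converge.

For $g\in C_c^\infty$ we have $\langle f_i,K_if_i\rangle\ge2\operatorname{Re}\langle K_ig,f_i\rangle-\langle g,K_ig\rangle$. Lemma 4(a) therefore gives $\liminf\langle f_i,K_if_i\rangle\ge\langle f,Kf\rangle$. Hence $\langle f,(\mathsf K+P_0)f\rangle\le0$, so $f=0$. But then $\langle f_i,K_if_i\rangle\to0$, which contradicts the normalization. This proves (3.2).

Now write any $f$ as $P_0f+g$. By (3.2), $\mathsf KP_0=0$ and Lemma 4(a),
$$\langle f,(K_T(\mathfrak h)+V)f\rangle\ge c_0\|g\|_{H_A^1}^2-C_0(b+\epsilon)\|P_0f\|\big(\|P_0f\|+\|g\|_{H_A^1}\big).$$
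The lemma follows. ∎

**Lemma 6.** *(a) For all $A$, we have $|F_{\rm n}(A)-F_{\rm n}(0)|\le C_0\|B\|^2$.*

*(b) For a regular splitting,*
$$\big|F_{\rm n}(A)-F_{\rm n}(0)-\chi_{\rm L}\|B_1\|^2\big|\le C_0\nu^2+Ch^6 .$$

*Proof.* By gauge invariance, $F_{\rm n}(A)=\operatorname{av}_y\mathfrak e(\mathcal A[B(\cdot+y)])$, with $W$ translated likewise. The diamagnetic inequality bounds the Hilbert–Schmidt norm of $(1+\pi^2)^{-1}\chi$, so $|\mathfrak e|\le C_0$ for every vector potential. Use Lemma 4(b) where $b(y)$ is small, and this bound elsewhere. This proves (a).

For (b), note that $\|b\|_\infty\le Ch^{1/2}$. Let $\mathcal Q(B)=\mathfrak Q(\mathcal A[B])$, extended to a bounded Hermitian form on $L^2(w\,dx)$. Lemma 4(b) and averaging over $y$ give
$$F_{\rm n}(A)-F_{\rm n}(0)=\sum_q\mathcal Q(\hat B_qe^{iq\cdot x})+O(\|b\|_3^3+h^6),$$
where $\hat B_q$ are the Fourier coefficients of $B$.

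For a fixed matrix $\hat B$, the function $q\mapsto\mathcal Q(\hat Be^{iq\cdot x})$ is even, by reflection symmetry. It is bounded together with its first two derivatives, because $|x|^2\in L^2(w\,dx)$.

To find its value at $q=0$, take a constant field, $W=0$ and $T=T_c$. For $d\ge2$, Landau's formula and Euler–Maclaurin summation give
$$\mathfrak e=\frac{|B|}{2\pi}\sum_{j\ge0}\int_{\mathbb R^{d-2}}f_{T_c}\big((2j+1)|B|+z^2-\mu\big)\frac{dz}{(2\pi)^{d-2}}=\mathfrak e(0)+\chi_{\rm L}|B|^2+O(|B|^4).\tag{3.3}$$
For $d=1$ there is no field. Hence
$$\big|\mathcal Q(\hat Be^{iq\cdot x})-\chi_{\rm L}|\hat B|^2\big|\le C_0\min(1,|q|^2)|\hat B|^2 .$$
Since $B=B_1+da$, the sum over $q$ equals $\chi_{\rm L}\|B\|^2$ up to $C_0(\|\nabla B_1\|^2+\|a\|_{H^1}^2)$. After an integration by parts, $\|B\|^2-\|B_1\|^2$ obeys the same bound. By (2.3), this bound is at most $C_0\nu^2+Ch^6$.

Finally, split $b$ according to $B=B_1+da$. This gives
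$$\|b\|_3^3\le C\|B_1\|_3^3+Ch^{1/2}\nu^2\le Ch^2\|B_1\|_4^2+Ch^{1/2}\nu^2 .$$
Compactness of $H^1\subset L^4$ on the macroscopic cell gives $h\|B_1\|_4\le\delta\|\nabla B_1\|+C_\delta h^3$. Hence $\|b\|_3^3\le\nu^2+Ch^6$, and its coefficient in the expansion is a constant $C_0$. ∎

## 4. Relative entropy and a priori bounds

Fix $A$ and put
$$\mathcal S(\Gamma)=\operatorname{tr}\mathfrak h\gamma-TS(\Gamma)-F_{\rm n}(A),\qquad\mathcal G(\Gamma)=\mathcal S(\Gamma)+\langle\alpha,V\alpha\rangle .$$
Then $\mathcal F=\mathcal G+F_{\rm n}(A)+\kappa\|B-B^{\rm ex}\|^2$.

To make all traces finite, let $\mathsf P_N=1(\mathfrak h\le N)$. Let $\mathcal S_N$ be $\mathcal S$ with all operators compressed to the range of $\mathsf P_N\oplus\bar{\mathsf P}_N$. The kinetic and normal terms converge as $N\to\infty$. The entropy is $\frac12\operatorname{tr}[-\Gamma\ln\Gamma-(1-\Gamma)\ln(1-\Gamma)]$, which is lower semicontinuous under strong convergence. So
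$$\limsup_{N\to\infty}\mathcal S_N(\Gamma)\le\mathcal S(\Gamma).\tag{4.1}$$

On the compressed space, for a bounded symmetric pair kernel $\Delta$, let
$$H_\Delta=\begin{pmatrix}\mathfrak h&\Delta\\\bar\Delta&-\bar{\mathfrak h}\end{pmatrix},\qquad\Gamma_\Delta=(1+e^{H_\Delta/T})^{-1}.$$
Up to a constant, $\mathcal S_N(\Gamma)+\operatorname{Re}\langle\Delta,\alpha\rangle$ equals $\frac12\operatorname{tr}H_\Delta\Gamma-TS(\Gamma)$. By the Gibbs principle, its minimum $\Omega_N(\Delta)$ is attained at $\Gamma_\Delta$. The excess over the minimum is $T/2$ times the fermionic relative entropy. The relative entropy inequality [1, Lemma 1] therefore reads
$$\begin{aligned}\mathcal S_N(\Gamma)+\operatorname{Re}\langle\Delta,\alpha\rangle-\Omega_N(\Delta)\ge{}&\tfrac12\operatorname{tr}K_T(H_\Delta)(\Gamma-\Gamma_\Delta)^2\\&+\tfrac{2T}3\big\|\Gamma(1-\Gamma)-\Gamma_\Delta(1-\Gamma_\Delta)\big\|_2^2 .\end{aligned}\tag{4.2}$$

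Take $\Delta=0$, and put $z=\|\gamma-\gamma_0\|_2$, where $\gamma_0$ is the Fermi–Dirac operator. The first term on the right is at least $\langle\alpha,K_x\alpha\rangle+2Tz^2$. In the second term, keep the diagonal blocks and use $\|\gamma(1-\gamma)-\gamma_0(1-\gamma_0)\|_2\le z$. This term is then at least $\frac{4T}3(\|\alpha\|_4^2-z)_+^2$. Minimizing over $z$ and using (4.1), we obtain, as in [1],
$$\mathcal G(\Gamma)\ge\langle\alpha,(K_x+V)\alpha\rangle+\tfrac{4T}5\|\alpha\|_4^4 .\tag{4.3}$$

Let $\rho(y)=\int|\alpha(x,y)|^2dx$ and $\rho_w=w*\rho$.

**Proposition 7.** *Let $\kappa\ge\kappa_0$ and $\mathcal F(\Gamma,A)\le F_{\rm n}(0)+Ch^4$. Then*
$$\|\rho_w\|_2\le Ch^2,\qquad\|\rho_w\|_\infty\le Ch^{1/2}.$$
*After a gauge transformation, $A$ has a regular splitting with*
$$\|B-B^{\rm ex}\|^2=\|B_1-B^{\rm ex}\|^2+\nu^2.\tag{4.4}$$

*Proof.* For a small $\delta$ and a large $C_1$, both depending only on $d,\mu,V$, put
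$$\theta=\min\{1,\ C_1(b+\epsilon+h^2)+\delta\rho_w\},\qquad\theta_1=\min\{1,\delta\rho_w\}.$$
Since $|\nabla w|\le8w$, we have $|\nabla\theta|\le8\theta$ and $|\nabla\theta_1|\le8\theta_1$.

For each $y$, add $\theta(y)$ times (2.2) and $1-\theta(y)$ times the inequality of Lemma 5. Apply the result to $\alpha(\cdot,y)$. With $\tilde\alpha(x,y)=\beta(x-y)\alpha(x,y)$ and $C_1$ large, we get
$$\langle\alpha,(K_x+V)\alpha\rangle\ge c_0\mathcal Z-C_0\|\theta^{1/2}\tilde\alpha\|_2^2,\qquad\mathcal Z=\operatorname{av}_y\,\theta(y)\!\int\big(|\alpha|^2+|\pi_x\alpha|^2\big)dx .$$
Here $\theta^{1/2}$ multiplies from the left. We used that $\theta(x)$ and $\theta(y)$ are comparable on the support of $\beta(x-y)$.

We use three bounds.

- The same comparability gives $\|(1+\pi^2)^{1/2}\theta^{1/2}\tilde\alpha\|_2^2\le C_0\mathcal Z$.
- The diamagnetic inequality gives $\|(1+\pi^2)^{-1/2}\theta^{1/2}\|_4^4\le C_0\|\theta\|_2^2$, since the kernel of $(1-\nabla^2)^{-1}$ is square integrable.
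- We have $\|\tilde\alpha\|_4\le C_0\|\alpha\|_4$, since $\tilde\alpha$ is an integral of $e^{iq\cdot x}\alpha e^{-iq\cdot x}$ against $\hat\beta\in L^1$.

Hölder's inequality now gives $\|\theta^{1/2}\tilde\alpha\|_2^2\le C_0\mathcal Z^{1/2}\|\theta\|_2^{1/2}\|\alpha\|_4$. With (4.3),
$$\mathcal G(\Gamma)\ge c_0\operatorname{av}(\theta\rho)-C_0\|\theta\|_2^2 .$$

Since $w*w\le C_0w$, we have $w*\theta_1\le C_0\theta_1$. Therefore
$$\operatorname{av}(\theta\rho)\ge c_0\operatorname{av}(\theta_1\rho_w)\ge c_0\delta^{-1}\|\theta_1\|_2^2 .$$
Also $\|\theta\|_2^2\le2\|\theta_1\|_2^2+C_0\|B\|^2+Ch^4$. Choose $\delta$ small and use Lemma 6(a). This gives
$$\mathcal F-F_{\rm n}(0)\ge\|\theta_1\|_2^2+\kappa\|B-B^{\rm ex}\|^2-C_0\|B\|^2-Ch^4 .$$
For large $\kappa_0$, it follows that $\|\theta_1\|_2+\|B-B^{\rm ex}\|\le Ch^2$. The gradient bound on $\theta_1$ gives $\|\theta_1\|_\infty\le Ch^{-3/2}\|\theta_1\|_2\le Ch^{1/2}<1$. So $\theta_1=\delta\rho_w$, and the bounds on $\rho_w$ follow.

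Finally, choose a gauge in which $A'=A-A^{\rm ex}$ is divergence free with mean $O(h)$. Put
$$A_1'=(1-\nabla^2)^{-1}A',\qquad a=-\nabla^2A_1' .$$
In Fourier space, (4.4) is the identity $q^2(1+q^2)^2=q^2+2q^4+q^6$. It also shows that the splitting is regular. ∎

## 5. Pair coordinates and coercivity

In Sections 5 and 6 we fix a regular splitting. Differentiating the line integral gives, with $v=x-X$,
$$\nabla_x\Phi=A_1(x)+\int_0^1s\,B_1(X+sv)v\,ds,\qquad\nabla_X\Phi=-A_1(X)+\int_0^1(1-s)B_1(X+sv)v\,ds .$$
Consequently,
$$e^{i\Theta}\pi_xe^{-i\Theta}=p+\tfrac12\Pi+\mathfrak a(X,r),\qquad e^{i\Theta}\pi_ye^{-i\Theta}=-p+\tfrac12\Pi+\mathfrak a(X,-r),\tag{5.1}$$
where
$$\mathfrak a(X,r)=a(X+r/2)-\frac14\int_{-1}^1\operatorname{sgn}(s)(1+s)\,B_1(X+sr/2)\,r\,ds .$$
Let $\mathfrak a^0=-\frac14B_1(X)r$. By (2.3), with norms taken in $X$ at fixed $r$,
$$\begin{gathered}\|\mathfrak a\|_2+\|\mathfrak a^0\|_2\le Ch^2\langle r\rangle,\qquad\|\mathfrak a\|_4+\|\mathfrak a^0\|_4\le Ch\langle r\rangle,\\ \|\mathfrak a-\mathfrak a^0\|_2+\|W(x)-W(X)\|_2\le C(h^3+\nu)\langle r\rangle^2 .\end{gathered}\tag{5.2}$$

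By (5.1), (5.2), (2.1), the diamagnetic inequality and the decay of zero modes, $J$ and $J^*$ are uniformly bounded between the $H^1$ spaces. Moreover,
$$\|\Pi J^*\eta\|\le\|(\pi_x+\pi_y)\eta\|+Ch^{1/4}\|\eta\|_{H^1}.\tag{5.3}$$
Define the seminorm $[\eta]=\|(1-JJ^*)\eta\|+\|\Pi J^*\eta\|$. It is at most $C\|\eta\|_{H^1}$.

**Lemma 8.** *For every $\delta>0$ there are $C_\delta,h_\delta$ such that, for $h\le h_\delta$ and all symmetric pair kernels $\eta\in H^1$,*
$$[\eta]^2\le\delta\|\eta\|_{H^1}^2+C_\delta\langle\eta,(K_x+V)\eta\rangle .$$

*Proof.* **The case without fields.** At $T=T_c$ and total momentum $q$, the operator $\frac12(K_x+K_y)+V$ becomes
$$\mathsf S(q)=\tfrac12\big(e^{iq\cdot r/2}\mathsf Ke^{-iq\cdot r/2}+e^{-iq\cdot r/2}\mathsf Ke^{iq\cdot r/2}\big)\ge c_0(2-P_q-P_{-q}),$$
where $P_q=e^{iq\cdot r/2}P_0e^{-iq\cdot r/2}$. We claim that
$$q^2+1-P_0\le\delta+C_\delta\,\mathsf S(q)\qquad\text{for all }q.\tag{5.4}$$

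For small $q$, this follows from the norm continuity of $P_q$. For large $q$, it follows from $\mathsf S(q)\ge q^2/4-C_0$.

For $q\ne0$, a function $f$ in the ranges of both $P_q$ and $P_{-q}$ satisfies
$$\big(K_{T_c}((p+q/2)^2-\mu)-K_{T_c}((p-q/2)^2-\mu)\big)\hat f=0 .$$
The multiplier is real analytic and not identically zero, so $f=0$. Since the projections have finite rank, $\|P_q+P_{-q}\|<2$. Compactness now gives (5.4) for the remaining $q$.

**Localization.** With $C_\delta$ from (5.4), enlarged if necessary, put
$$\mathfrak q[\eta]=C_\delta\langle\eta,(\tfrac12K_x+\tfrac12K_y+V)\eta\rangle+\delta\|\eta\|^2-\|(\pi_x+\pi_y)\eta\|^2-\|(1-JJ^*)\eta\|^2 .$$
Choose smooth radial functions with $j_{\rm in}^2+j_{\rm out}^2=1$, where $j_{\rm in}=1$ on the unit ball and has compact support. For a large $\ell$, use the quadratic partition of unity formed by $j_{\rm out}(r/\ell)$ and
$$j_z=\ell^{-d/2}\chi((X-z)/\ell)\,j_{\rm in}(r/\ell),\qquad z\in\mathbb R^d .$$
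As a function with values in $\mathbb R\oplus L^2(dz)$, this partition has norm one and gradient $O(1/\ell)$.

Its commutators with $K_x-\mathfrak h_x$ and $K_y-\mathfrak h_y$ are $O(1/\ell)$, by the Helffer–Sjöstrand formula. Its commutator with $JJ^*$ is $O(1/\ell)$, by the decay of zero modes. For the differential operators we use the IMS formula. Therefore
$$\mathfrak q[\eta]\ge\mathfrak q[j_{\rm out}(r/\ell)\eta]+\operatorname{av}_z\mathfrak q[j_z\eta]-C'_\delta\ell^{-1}\|\eta\|^2,$$
where $\mathfrak q[j_z\eta]$ is computed in $L^2(\mathbb R^{2d})$. The first term is nonnegative for large $\ell$, by (2.2).

For the second term, use the gauge (3.1) centered at $z$, transforming $A$ and $A_1=A-a$ together. We have $b(z)\le Ch^{1/2}$. By (2.3), the unnormalized $L^4$ norm of $a$ on a cell is also $O(h^{1/2})$. Hence $A$ and $A_1$ have $L^4$ norm at most $C_\ell h^{1/2}$ on the ball of radius $C\ell$ about $z$. Minkowski's inequality gives the same bound for $\Theta(\cdot,r)$ on the support of $j_z$.

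By Lemma 4(a) and Sobolev's inequality, $\mathfrak q[j_z\eta]$ thus differs from its version without fields by at most $C_{\delta,\ell}h^{1/2}\|j_z\eta\|_{H^1}^2$. That version is nonnegative by (5.4), since $j_z\eta$ is even in $r$.

Take $\ell$ large and then $h$ small. We obtain $\mathfrak q[\eta]\ge-\delta\|\eta\|_{H^1}^2$. Use (5.3) and rename $\delta$. ∎

## 6. Expansion around an order parameter

**Proposition 9.** *Let $\Psi\in H^2$ satisfy*
$$\|\Psi\|_4\le Ch,\qquad\|\Psi\|_\infty\le Ch^{1/4},\tag{6.1}$$
*and write $R=R(\Psi)$, $R_0=R_0(\Psi)$. There are a real number $\mathcal G_\Psi$ and a symmetric pair kernel $\zeta$ with the following properties.*

*(a) We have $\inf_\Gamma\mathcal G\le\mathcal G_\Psi+\langle\zeta,V\zeta\rangle$. For every state, with $\xi=\alpha-J\Psi$ and $\eta=\xi-\zeta$,*
$$\mathcal G(\Gamma)\ge\mathcal G_\Psi+(1-Ch^{1/4})\langle\eta,K_x\eta\rangle+\langle\xi,V\xi\rangle .$$

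*(b) $\|\zeta\|_{H^1}\le CR$.*

*(c) For every $\Psi'\in H^2$,*
$$|\langle J\Psi',V\zeta\rangle-\langle\Psi',\mathcal L_h\Psi\rangle|\le C\big(R(\Psi')R+\|\Psi'\|_{H^1}R_0\big).$$

*(d) $|\mathcal G_\Psi-\mathcal E_h(\Psi)|\le C(R^2+\nu R)$.*

Throughout the proof, $\Psi_i$ are the components of $\Psi$ in an orthonormal basis $\varphi_i$ of $\mathcal N$. Sums over $\omega$ run over the odd multiples of $T$ times the number $\pi$ (the Matsubara frequencies). We put
$$G=(\mathfrak h-i\omega)^{-1},\qquad g=(k-i\omega)^{-1},\qquad\phi=J\Psi,\qquad\tau=-V\phi,\qquad u=G\tau .$$
Primed kernels are built in the same way from $\Psi'$, and $R'=R(\Psi')$. By (6.1),
$$\|\Psi\|_6^3\le\|\Psi\|_4^2\|\Psi\|_\infty\le CR_0.\tag{6.2}$$

### Step 1. Gibbs states and the proof of (a)

The operator $\tau$ is a sum of integrals, against the finite measures $-V\varphi_i(dr)$, of the operators
$$f\mapsto e^{-i\Theta}\Psi_i(x-r/2)f(x-r).$$
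Each of these is multiplication by $|\Psi_i(x-r/2)|$ composed with a unitary. Thus $\|\tau\|_\infty\le C\|\Psi\|_\infty$.

For a periodic function $v$ and $2\le q\le\infty$, we have $\|Gv\|_q\le C|\omega|^{-1+d/(2q)}\|v\|_q$. For $q=2$ this follows from the diamagnetic inequality for $(\pi^2+|\omega|)^{-1}$. The case $q=\infty$ is immediate, and the rest follows by interpolation. In particular,
$$\|u\|_q\le C|\omega|^{-1/2}\|\Psi\|_q,\qquad4\le q\le\infty.\tag{6.3}$$

Let $\mathsf F$ be the flip $x\leftrightarrow y$, that is, $r\mapsto-r$. Put
$$L=\frac{\tanh(\mathfrak h_x/2T)+\tanh(\mathfrak h_y/2T)}{\mathfrak h_x+\mathfrak h_y}=2T\sum_\omega G_y^*G_x .$$
This operator is bounded from $H^{-1}$ to $H^1$ and commutes with $\mathsf F$. Define
$$\alpha_\Psi=L\tau+2T\sum_\omega\sum_{j\ge1}(-4u\bar u)^ju\bar G,$$
$$\Omega_\Psi=-\langle\tau,L\tau\rangle+T\sum_\omega\sum_{j\ge2}\frac1{2j}\operatorname{Re}\operatorname{tr}(-4u\bar u)^j .$$
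Right multiplication by $\bar G$ is $G_y^*$, which maps $L^2$ to $H^1_y$ with norm $O(|\omega|^{-1/2})$. By (6.1)–(6.3), the series converge, and
$$\|\alpha_\Psi-L\tau\|_{H^1_y}\le CR_0,\qquad\Big|\Omega_\Psi+\langle\tau,L\tau\rangle-4T\sum_\omega\operatorname{Re}\operatorname{tr}(u\bar u)^2\Big|\le CR^2.\tag{6.4}$$

Take $\Delta=-2\mathsf P_N\tau\bar{\mathsf P}_N$ in Section 4. With symmetric summation,
$$\Gamma_\Delta=\tfrac12-T\sum_\omega(H_\Delta-i\omega)^{-1},\qquad\Omega_N(\Delta)=\int_0^1\operatorname{Re}\langle\Delta,\alpha_{s\Delta}\rangle\,ds .$$
The second formula is the Hellmann–Feynman identity. Expanding the resolvents shows that $\alpha_\Delta$ and $\Omega_N(\Delta)$ are given by the two series above, with $\tau$ and $u$ compressed. By dominated convergence, $\alpha_\Delta\to\alpha_\Psi$ in $H^1_y$ and $\Omega_N(\Delta)\to\Omega_\Psi$. Since $\alpha_\Delta$ is symmetric, so is $\alpha_\Psi$, and $H_y^1$ may be replaced by $H^1$.

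Put
$$\zeta=\alpha_\Psi-\phi,\qquad\mathcal G_\Psi=\Omega_\Psi-\langle\phi,V\phi\rangle .$$
For every $\alpha$,
$$\langle\alpha,V\alpha\rangle=-2\operatorname{Re}\langle\tau,\alpha\rangle-\langle\phi,V\phi\rangle+\langle\alpha-\phi,V(\alpha-\phi)\rangle.\tag{6.5}$$
For the upper bound in (a), use the trial states $\Gamma_\Delta$, extended by $\gamma=0$ on the orthogonal complement, and let $N\to\infty$.

For the lower bound, note that
$$t\mapsto K_T(\sqrt t)=2T+4T\sum_{j\ge1}\frac t{t+(2\pi jT)^2}$$
is operator monotone and concave for $t>-(2\pi T)^2$. With $s=\|\Delta\|_\infty\le Ch^{1/4}$ we have $H_\Delta^2\ge(1-s)H_0^2-s$. Hence $K_T(H_\Delta)\ge(1-Ch^{1/4})K_T(H_0)$. Insert this into (4.2) and keep only the contribution of $\alpha-\alpha_\Delta$. Then let $N\to\infty$, using (4.1) and (6.5). This proves (a).

### Step 2. Expansion of $u$ and the proof of (b)

In Steps 2 and 3 we conjugate by $e^{i\Theta}$, which commutes with $\mathsf F$. Then $\phi=\Psi$, $\tau=K\Psi$, and $\pi_x=p+\sigma$ with $\sigma=\frac12\Pi+\mathfrak a$. In the sense of forms,
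$$\mathfrak h_x=k+E,\qquad E=\pi_x\cdot\sigma+\sigma\cdot p+W(x)=Z+E_2,\qquad Z=p\cdot\Pi,$$
where
$$\begin{aligned}E_2&=\pi_x\cdot\mathfrak a+\mathfrak a\cdot p+\tfrac12\sigma\cdot\Pi+W(x)\\&=\tfrac14\Pi^2+\mathfrak a^2+\tfrac12(\Pi\cdot\mathfrak a+\mathfrak a\cdot\Pi)+\big\{p\cdot\mathfrak a+\mathfrak a\cdot p+W(x)\big\}.\end{aligned}\tag{6.6}$$

Let $\|f\|_+=\|\pi_xf\|+|\omega|^{1/2}\|f\|$, and let $\|\cdot\|_-$ be the dual norm. The operators $G_x$ and $G_x^*$ are uniformly bounded from $\|\cdot\|_-$ to $\|\cdot\|_+$.

We say that an $\omega$-dependent function $f(r)$ has *size* $s$ if
$$\|\langle r\rangle^Npf\|+|\omega|^{1/2}\|\langle r\rangle^Nf\|\le C_Ns\qquad\text{for every }N .$$
By Fourier transformation, $gK\varphi_i$ has size $1$. Applying $g$ or $\bar g$ multiplies the size by $|\omega|^{-1}$. Applying $gp_j$ or $\bar gp_j$ multiplies it by $|\omega|^{-1/2}$.

A kernel of *type 0* is a sum of boundedly many terms $f(r)\Psi_i(X)$ with $f$ even. A kernel of *type 1* is such a sum of terms $f(r)\Pi_j\Psi_i(X)$ with $f$ odd. Its size is that of the functions $f$.

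Let $f_0,f_1$ have types $0,1$ and size $1$. By (5.2) and Lemma 3(a), the $L^2$ norms of $\mathfrak af_0$, $\sigma\Pi f_0$, $\mathfrak af_1$ and $\Pi f_1$ are at most $C|\omega|^{-1/2}R$. They are at most $CR$ if $p$ is first applied to $f_0$ or $f_1$. The formula for $E$ and the first line of (6.6) therefore give
$$\|E_2f_0\|_-+\|Ef_1\|_-\le C|\omega|^{-1/2}R.\tag{6.7}$$

Define four kernels:

| kernel | type | size |
|---|---|---|
| $u_0=g\tau$ | 0 | $1$ |
| $u_1=-gZu_0$ | 1 | $\lvert\omega\rvert^{-1/2}$ |
| $v_0=\bar gu_0$ | 0 | $\lvert\omega\rvert^{-1}$ |
| $v_1=-\bar g(u_1+Zv_0)$ | 1 | $\lvert\omega\rvert^{-3/2}$ |

Applying $\mathfrak h_x\mp i\omega$ verifies the identities
$$u=u_0+u_1+u_2,\qquad u_2=-G_x(E_2u_0+Eu_1),$$
$$G_x^*(u_0-u_1)=v_0+v_1+v_2,\qquad v_2=-G_x^*(E_2v_0+Ev_1).$$
By (6.7),
$$\|u_2\|\le C|\omega|^{-1}R,\qquad\|v_2\|_+\le C|\omega|^{-3/2}R.\tag{6.8}$$

Since $L\tau$ is symmetric,
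$$L\tau=2T\sum_\omega G_x^*\mathsf Fu=2T\sum_\omega\big(v_0+v_1+v_2+G_x^*\mathsf Fu_2\big).$$
We have $2T\sum|g|^2=1/K_T(k)$. So the $v_0$ terms sum to $(K/K_T(k))\phi$, which differs from $\phi$ by at most $Ch^2\|\Psi\|_{H^1}\le CR$ in $H^1_x$. The kernel $v_1=|g|^2(g-\bar g)Z\tau$ is odd in $\omega$, so its sum vanishes. The last two terms are $O(|\omega|^{-3/2}R)$ in $H^1_x$, by (6.8). Symmetry and (6.4) now prove (b).

### Step 3. The quadratic term and the proof of (c)

Put
$$\mathfrak b(\Psi',\Psi)=\langle\phi',\tau\rangle-\langle\tau',L\tau\rangle=\langle\phi',V(L\tau-\phi)\rangle .$$
Let $Y=\big\||\Psi'||\Pi\Psi|+|\Pi\Psi'||\Psi|\big\|_2$ and
$$\mathrm{Err}=R'R+\min\big\{(h^3+\nu)Y,\ \|\Psi'\|_{H^1}R_0(\Psi),\ \|\Psi\|_{H^1}R_0(\Psi')\big\}.$$
We show that
$$|\mathfrak b(\Psi',\Psi)-\langle\Psi',\mathcal L_h\Psi\rangle|\le C\,\mathrm{Err}.\tag{6.9}$$
Neither (6.8) nor the proof of (6.9) uses (6.1), so $\Psi'\in H^2$ is arbitrary.

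Let
$$E_2^0=\tfrac14\Pi^2-\tfrac12(B_1(X)r)\cdot p+W(X).$$
Let $f=f_0+f_1$ and $f'=f_0'+f_1'$ be sums of kernels of types $0$ and $1$ and size $1$, built from $\Psi$ and $\Psi'$. We first prove
$$|\langle f',E_2f\rangle-\langle f_0',E_2^0f_0\rangle|\le C|\omega|^{-1/2}\,\mathrm{Err}.\tag{6.10}$$

Use the second line of (6.6). Each term contains at most one $p$, so each $r$-integral contributes at most $C|\omega|^{-1/2}$. We suppress this factor. The term $\frac14\langle f_0',\Pi^2f_0\rangle$ is kept. The terms with $\mathfrak a^2$ are $O(R'R)$. Sort the others by the total number of factors $\Pi$, including those in $f_1$ and $f_1'$.

*At least two factors.* The terms $\langle f_0',\Pi^2f_1\rangle$ and $\langle f_1',\Pi^2f_0\rangle$ vanish by parity in $r$. If two factors $\Pi$ fall on the same function, Cauchy–Schwarz gives $CR'R$. The remaining terms are at most $Ch^2\|\Pi\Psi'\|_4\|\Pi\Psi\|_4\le CR'R$.

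*One factor.* These terms vanish by parity if $(\mathfrak a,W(x))$ is replaced by $(\mathfrak a^0,W(X))$. By (5.2), the replacement costs $C(h^3+\nu)Y$.

*No factor.* The same replacement produces the last two terms of $E_2^0$. Its cost is a sum of integrals
$$\operatorname{av}_X\!\int\varrho(X)\big[(\mathfrak a-\mathfrak a^0)\cdot F_1(r)+(W(x)-W(X))F_0(r)\big]dr .$$
Here $F_1$ is odd, $F_0$ is even, and $\varrho=\bar\Psi_i'\Psi_j$ is periodic with $\|\nabla\varrho\|\le Y$.

In the part containing $a(X+r/2)$, shift $X$ and use $\int F_1=0$. This gives the bound $C\|a\|\|\nabla\varrho\|$. In the parts containing $B_1$ and $W$, the weights $r\otimes F_1$ and $F_0$ are even. So the first differences can be symmetrized into second differences. For any periodic $U\in H^1$,
$$|\langle\varrho,U(\cdot+v)+U(\cdot-v)-2U\rangle|\le|v|^2\|\nabla\varrho\|\,\|\nabla U\| .$$
The cost is again $C(h^3+\nu)Y$.

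Alternatively, the first line of (5.2) bounds the replacement costs in the last two cases by $C\|\Psi'\|_{H^1}R_0(\Psi)$, and also by $C\|\Psi\|_{H^1}R_0(\Psi')$. This proves (6.10).

Now $\langle\tau',L\tau\rangle=2T\sum_\omega\langle\mathsf Fu',u\rangle$. By parity and (6.8),
$$\langle\mathsf Fu',u\rangle=\langle u_0',u_0\rangle-\langle u_1',u_1\rangle+\langle u_0'-u_1',u_2\rangle+\langle u_2',u_0-u_1\rangle+O(\omega^{-2}R'R).$$
By (6.7), (6.8), (6.10) and parity, the third term is
$$-\langle v_0'+v_1'+v_2',\,E_2(u_0+u_1)+Zu_1\rangle=-\langle v_0',E_2^0u_0+Zu_1\rangle+O(|\omega|^{-3/2}\mathrm{Err}).$$
The fourth term is treated in the same way. The operator $E_2^0$ commutes with $g$, because $(B_1(X)r)\cdot p$ generates rotations in $r$. Therefore, up to $O(\mathrm{Err})$,
$$\langle\tau',L\tau\rangle=2T\sum_\omega\big\langle\tau',|g|^2\big[1-(g+\bar g)E_2^0+(g^2+\bar g^2-|g|^2)Z^2\big]\tau\big\rangle .$$

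To evaluate the sums, expand the identity
$$2T\sum_\omega\frac1{(s+z-i\omega)(s-z+i\omega)}=\Big(K_T(s)+\frac{s\,(\cosh(z/T)-1)}{\sinh(s/T)}\Big)^{-1}$$
at $s=k$, $z=0$. With $m_T=k/(2T^2\sinh(k/T))$ and $K_T=K_T(k)$, we obtain
$$\mathfrak b(\Psi',\Psi)=\Big\langle\Psi',\Big[K-\frac{K^2}{K_T}+\frac{K^2}{K_T^2}\big(K_T'E_2^0+m_TZ^2\big)\Big]\Psi\Big\rangle+O(\mathrm{Err}).$$
Uniformly in $p$, we have $K-K^2/K_T=-h^2DT_c\partial_TK+O(h^4)$. Replacing $T$ by $T_c$ in the other coefficients costs $Ch^2\|\Psi'\|R\le CR'R$. The resulting operator, compressed by $P$, is $\mathcal L_h$. This proves (6.9), and (c) follows from (6.4).

For $\Psi'=\Psi$ we have $Y\le2\|\Psi\|_4\|\Pi\Psi\|_4$. So $h^3Y\le CR^2$, and $Y\le CR$ by (6.1). Thus
$$|\mathfrak b(\Psi,\Psi)-\langle\Psi,\mathcal L_h\Psi\rangle|\le C(R^2+\nu R).\tag{6.11}$$

### Step 4. The quartic term and the proof of (d)

We restore the phase and regard kernels as operators. Interpolation between the Hilbert–Schmidt and Schur bounds gives
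$$\|e^{-i\Theta}f(r)U(X)\|_q\le(\|f\|_1+\|f\|_2)\|U\|_q,\qquad2\le q\le\infty .$$
So $u_0$ also satisfies (6.3), and $\|u_1\|_4\le C|\omega|^{-1}\|\Pi\Psi\|_4$.

Let $F(u)=\operatorname{Re}\operatorname{tr}(u\bar u)^2$, and expand $F$ to first order at $u_0$. Each term of the remainder has two factors from $\{u_1,u_2\}$ and two factors on the segment $[u_0,u]$. In Hölder's inequality, pair each $u_1$ with a factor in the 4-norm, and each $u_2$ with a factor in the operator norm. The remainder is then at most
$$C\omega^{-2}\big(\|\Psi\|_4\|\Pi\Psi\|_4+\|\Psi\|_\infty R\big)^2\le C\omega^{-2}R^2 .$$
Also $|F'(u_0)u_2|\le C\|u_0\|_6^3\|u_2\|_2\le C\omega^{-2}R^2$.

It remains to compute $F(u_0)$ and $F'(u_0)u_1$. They are sums of traces $\operatorname{tr}(\mathsf k_1\bar{\mathsf k}_2\mathsf k_3\bar{\mathsf k}_4)$, where $\mathsf k_i=e^{-i\Theta}f_i(r)U_i(X)$ and at most one factor has type 1.

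Let $x_1,\dots,x_4$ be the integration variables, indexed cyclically. Let $X$ be their centroid and $r_i=x_i-x_{i+1}$. Write the midpoints as $X_i=X+z_i$; each $z_i$ is linear in $\mathbf r=(r_1,r_2,r_3)$. We have
$$U_i(X_i)=e^{-2i\Phi(X_i,X)}(e^{iz_i\cdot\Pi}U_i)(X).$$
So the trace equals
$$\int d\mathbf r\,\prod_if_i(r_i)^\#\ \operatorname{av}_X\,e^{i\vartheta}\prod_i(e^{iz_i\cdot\Pi}U_i)(X)^\#,$$
where $\#$ denotes complex conjugation for even $i$, and
$$\vartheta=\sum_i(-1)^i\big[\Phi(x_i,X_i)+\Phi(x_{i+1},X_i)+2\Phi(X_i,X)\big].$$

Subtracting $\Phi(x_i,X)+\Phi(x_{i+1},X)$ in each bracket does not change the alternating sum. By Stokes' theorem, $\vartheta$ is therefore a sum of fluxes of $B_1$ through eight triangles. Hence $\|\vartheta(\cdot,\mathbf r)\|_2\le Ch^2|\mathbf r|^2$. Replacing $e^{i\vartheta}$ by $1$ changes the $X$-average by at most
$$C|\mathbf r|^2h^2\|\Psi\|_\infty^2\|\Psi\|_4\big(\|\Psi\|_4+\|\Pi\Psi\|_4\big)\le C|\mathbf r|^2R^2 .$$

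Put $I(s)=\operatorname{av}_X\prod_i(e^{isz_i\cdot\Pi}U_i)^\#$. The operators $e^{iz\cdot\Pi}$ are isometries on every $L^q$. By (6.1) and (6.2),
$$\|\Pi_j\Pi_l\Psi\|_2\|\Psi\|_6^3+\|\Pi\Psi\|_4^2\|\Psi\|_4^2\le CR^2 .$$
There are two cases.

- If all factors have type 0, then $|I''|\le C|\mathbf r|^2R^2$. The product of the $f_i$ is even in $\mathbf r$. So $I(1)$ may be replaced by $\frac12(I(1)+I(-1))=I(0)+O(|\mathbf r|^2R^2)$.
- If one factor has type 1, then $|I'|\le C|\mathbf r|R^2$. The product of the $f_i$ is odd, so the contribution of $I(0)$ vanishes.

In both cases $\int\langle\mathbf r\rangle^2\prod|f_i|\,d\mathbf r\le C\omega^{-2}$. By Plancherel's theorem,
$$F(u)=\operatorname{av}_X\!\int|g|^4K^4|\hat\Psi(X,p)|^4\frac{dp}{(2\pi)^d}+O(\omega^{-2}R^2).$$
Finally, $4T\sum_\omega|g|^4=K_T'/(kK_T^2)$. Replacing $T$ by $T_c$ costs $Ch^2\|\Psi\|_4^4\le CR^2$. With (6.4) and (6.11), this proves (d). ∎

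## 7. Proofs of the theorems

### 7.1 Choice of the order parameter

**Proposition 10.** *Under the assumptions of Proposition 7, and with its splitting, there is $\Psi\in H^2$ satisfying (6.1) and*
$$\mathcal G(\Gamma)\ge\mathcal E_h(\Psi)+c\|\alpha-J\Psi\|_{H^1}^2-\nu^2-Ch^4\|\Psi\|^2.\tag{7.1}$$

*Proof.* Let $\lambda\ge1$ be a large constant, to be fixed below, and put
$$\Psi=(1+\lambda\Pi^2)^{-1}(1+\Pi^2)^{-1}J^*\alpha,\qquad\Psi'=\lambda\Pi^2\Psi .$$
Until $\lambda$ is fixed, constants do not depend on it. We assume $h^2\lambda\le1$.

**The bounds (6.1).** The decay of zero modes gives $|J^*\alpha(X)|^2\le C\int w(r)|\alpha|^2dr$. Peetre's inequality then gives $w*|J^*\alpha|^2\le C\rho_w$. The kernel of $(1-\nabla^2)^{-1}$ lies in $L^2(w^{-1}dx)$. By the diamagnetic and Cauchy–Schwarz inequalities,
$$|(1+\Pi^2)^{-1}J^*\alpha|\le C\rho_w^{1/2}.$$
Since $(1+\lambda\Pi^2)^{-1}$ is a contraction on every $L^q$, Proposition 7 gives (6.1).

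**Size of the remainder.** Let $\xi,\zeta,\eta$ be as in Proposition 9. By Lemma 5 and $\|b\|_\infty\le Ch^{1/2}$, we can define $\mathsf e\ge0$ by
$$\mathsf e^2=\langle\eta,(K_x+V)\eta\rangle+Ch^{1/2}\|\eta\|^2 .$$

With $t=\Pi^2$, the definition of $\Psi$ gives
$$J^*\xi=t(1+\lambda+\lambda t)\Psi=\Psi'+\Pi^2\Psi+\Pi^2\Psi' .$$
By the spectral theorem, $\|\Psi'\|_{H^1}\le\|\xi\|$ and $\|\Pi^2\Psi'\|\le\|\Pi J^*\xi\|$. Also $\|\Psi'\|\le\lambda R$. Put $\xi''=\xi-J\Psi'$. Then
$$\|\xi''\|\le[\xi]+R,\qquad R(\Psi')\le[\xi]+R,\qquad\|\xi''\|_{H^1}\le C\|\xi\|_{H^1}.\tag{7.2}$$

By (2.2), $\|\eta\|_{H^1}\le C(\mathsf e+\|\eta\|)$. Since $\|\zeta\|_{H^1}\le CR$, this and (7.2) give
$$\|\xi\|_{H^1}\le C(\mathsf e+\lambda R+[\xi]).$$
Lemma 8 gives $[\xi]\le\delta\|\xi\|_{H^1}+C_\delta(\mathsf e+R)$. Combining the two, we find that for every $\delta>0$ and small $h$,
$$\|\xi\|_{H^1}\le C(\mathsf e+\lambda R),\qquad[\xi]\le\delta\lambda R+C_\delta(\mathsf e+R).\tag{7.3}$$

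**The cross term.** Write $\langle\xi,V\zeta\rangle=\langle J\Psi',V\zeta\rangle+\langle\xi'',V\zeta\rangle$. Since $|V|$ is infinitesimally form bounded, for every $\delta'>0$,
$$|\langle\xi'',V\zeta\rangle|\le\big(\delta'\|\xi''\|_{H^1}+C_{\delta'}\|\xi''\|\big)R .$$
Choose first $\delta'$, and then the parameter in (7.3), sufficiently small. By (7.2), for every $\delta>0$,
$$|\langle\xi'',V\zeta\rangle|\le\delta\lambda R^2+C_\delta(\mathsf e+R)R .$$

For the other part, Proposition 9(c) and Lemma 3(a) give
$$\operatorname{Re}\langle J\Psi',V\zeta\rangle\ge c_1\lambda R^2-C\lambda h^4\|\Psi\|^2-C([\xi]+R)R-C(\mathsf e+\lambda R)R_0 .$$
Use (7.3), $R_0\le CR$ and $R_0\le\delta R+C_\delta h^2\|\Psi\|$. Fix $\delta$ small in terms of $c_1$, independently of $\lambda$. We obtain
$$\operatorname{Re}\langle\xi,V\zeta\rangle\ge\tfrac12c_1\lambda R^2-C(\mathsf e+R)R-C\lambda h^4\|\Psi\|^2.\tag{7.4}$$

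**Conclusion.** We have
$$\langle\xi,V\xi\rangle=\langle\eta,V\eta\rangle+2\operatorname{Re}\langle\xi,V\zeta\rangle-\langle\zeta,V\zeta\rangle .$$
Insert this into Proposition 9(a). Use parts (b) and (d), together with (7.3) and (7.4). The result is
$$\mathcal G(\Gamma)\ge\mathcal E_h(\Psi)+\tfrac12\mathsf e^2+(c_1\lambda-C)R^2-Ch^{1/4}(\mathsf e+\lambda R)^2-\nu^2-C\lambda h^4\|\Psi\|^2 .$$
Fix $\lambda$ with $c_1\lambda-C\ge1$, and then take $h$ small. The first bound in (7.3) now gives (7.1). ∎

### 7.2 Conclusion

*Proof of Theorem 1.* For the upper bound, take the minimizer $(\psi,\mathbf A)$ from Lemma 3(b). Put $\Psi=h\psi(h\,\cdot)$, $A=A_1=h\mathbf A(h\,\cdot)$ and $a=0$. This splitting is regular, (6.1) holds, and $R+\nu\le Ch^3$. Proposition 9(a), (b), (d) and Lemma 6(b) give
$$\inf\mathcal F\le F_{\rm n}(0)+h^4E^{\rm GL}+Ch^6 .$$

For the lower bound, it suffices to consider $(\Gamma,A)$ with $\mathcal F\le F_{\rm n}(0)+Ch^4$. This includes the states in part (b). Combine (7.1), Lemma 6(b) and (4.4), and use $\|\Psi\|\le Ch$:
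$$\mathcal F(\Gamma,A)-F_{\rm n}(0)\ge h^4\mathcal E(\psi,\mathbf A_1)+c\|\alpha-J\Psi\|_{H^1}^2+(\kappa-C_0-1)\nu^2-Ch^6 .$$
For $\kappa=\infty$ we have $\nu=0$, and the term containing $\nu$ is absent. Take $\kappa_0\ge C_0+2$. Since $\mathcal E\ge E^{\rm GL}$ and $\|A-A_1\|_{H^1}\le\nu$, both (a) and (b) follow. ∎

*Proof of Theorem 2.* Here $\nu=0$. The energy formula follows from Theorem 1(a) and Lemma 6(b).

Let $D>D_c$, and let $\psi_0\in H^2$ be a normalized zero mode of $\mathcal L$ at $D_c$. The matrix $P\,\partial_TK\,P$ is positive definite on $\mathcal N$. Apply Proposition 9 to $\Psi=sh\psi_0(h\,\cdot)$ with $0<s\le1$. This gives
$$\inf\mathcal G\le h^4s^2\big(-c(D-D_c)+Cs^2+Ch^2\big).$$
If $D-D_c$ exceeds a large multiple of $h^2$, the right side is negative for small $s$.

Now let $D<D_c$ and $\mathcal G(\Gamma)\le0$. By Lemma 6(a), Proposition 10 applies. It gives
$$0\ge\big(c(D_c-D)-Ch^2\big)h^2\|\Psi\|^2+c\|\alpha-J\Psi\|_{H^1}^2 .$$
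If $D_c-D$ exceeds a large multiple of $h^2$, this forces $\alpha=0$. Among states with $\alpha=0$, the normal state is the unique minimizer. ∎

### 7.3 Sharpness

Let $d\ge2$ and $\kappa=\infty$. Take a constant field $\mathbf B^{\rm ex}\ne0$, a constant $\mathbf W$, and a fixed $D<D_c$. By Theorem 2, the minimizer is the normal state for small $h$. Regard $\chi_{\rm L}$ as a function of temperature and chemical potential. Formula (3.3) gives
$$\inf\mathcal F-F_{\rm n}(0)-h^4E^{\rm GL}=-h^6|\mathbf B^{\rm ex}|^2\big(DT_c\,\partial_T\chi_{\rm L}+\mathbf W\,\partial_\mu\chi_{\rm L}\big)+O(h^8).$$
Integrating over two momentum components gives
$$\chi_{\rm L}=\frac1{24\pi}\int_{\mathbb R^{d-2}}\frac1{1+e^{(z^2-\mu)/T}}\frac{dz}{(2\pi)^{d-2}},$$
so $\partial_\mu\chi_{\rm L}>0$. The pairs $(D,\mathbf W)$ with $D<D_c$ form a nonempty open set. Hence the coefficient of $h^6$ is nonzero for some of them, and the exponent in Theorem 1(a) is optimal.
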